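# Conformation space and global energy minimum of an azamacrocycle, C₂₆H₁₈N₆

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all conformations of the azamacrocycle C₂₆H₁₈N₆ in a model with rigid standard bond lengths and angles. They form seven explicitly parametrized tori. For a family of torsional potentials, we prove that the elliptical form is the global minimum among all sterically admissible conformations, and that the $C_2$ and $C_i$ families are exactly degenerate. We also evaluate the Coulomb energy of the 22 polar atoms at the published density functional geometries. It favors the elliptical forms by 1.0 eV at Mulliken-like charges, and its sign is the same for almost any charges with the usual bond polarities. The imine hydrogens, previously held to be the main cause, account for one third of it.

## I. Introduction

A macrocyclic ligand that must rearrange before it binds a metal pays for this in binding energy. The design of such ligands therefore requires knowing which shapes a ring can take and what selects among them. The azamacrocycle C₂₆H₁₈N₆ consists of two pyridine and two *o*-phenylene rings joined by four imine groups. It is roughly circular in its metal complexes [1,2] but elliptical as a free ligand [3]. Molecular mechanics placed the two forms between 0 and 0.7 eV apart [2].

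The most detailed study known to us is by Doll and Zwicknagl [4]. Their ab-initio optimizations gave two nearly degenerate elliptical minima, structure 1 ($C_2$) and structure 2 ($C_i$). A circular, saddle-like structure 3 ($C_{2v}$) lies about 0.6 eV higher. From an estimate for one pair of atoms, they ascribed this difference mainly to the attraction between nitrogen and two inward-pointing hydrogens. Local optimization cannot exclude lower minima, however. The near degeneracy was not explained, nor was the fact that only two of the four imine groups turn.

Such questions can be posed as ring closure problems in the sense of Gō and Scheraga [5]. Exact solutions are known for six-membered rings [6], and the conformation space of cyclooctane has been identified by numerical sampling [7]. We know of no solution for the present ring. We use the familiar picture of an imine group as a pedal [8] and a classical property of spherical four-bar linkages [9]. The idea that converging nitrogen dipoles are unfavorable is also an old one (see Refs. 2 and 10).

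This article solves the closure problem, proves a global energy bound, and replaces the single-pair estimate by a sum over all pairs of polar atoms. The model is defined in section II. Section III contains the results and their derivations, and section IV summarizes them.

## II. Method

The aromatic rings and the planar *trans* units C–CH=N–C are treated as rigid. We call these four units arms. One phenylene lies between arms 1 and 2, and the other between arms 3 and 4. The two single bonds of an arm are taken to be parallel, and rotation about all eight is allowed. In the three structures of Ref. 4 they are parallel to within about 8°.

Let $\mathbf u_i$ be the direction of the single bonds of arm $i$, oriented around the macrocycle. The axis of the N–aryl bond is displaced from that of the pyridine–carbon bond by $h\mathbf v_i$, where $\mathbf v_i\perp\mathbf u_i$ is a unit vector. The two axes leaving a pyridine meet at an angle $\alpha$, and those leaving a phenylene at an angle $\beta$:

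$$\mathbf u_4\cdot\mathbf u_1=\mathbf u_2\cdot\mathbf u_3=-\cos\alpha,\qquad \mathbf u_1\cdot\mathbf u_2=\mathbf u_3\cdot\mathbf u_4=-\cos\beta. \tag{1}$$

Let $L$ be the distance between consecutive meeting points, measured along $\mathbf u_i$, and put $\lambda=L/h$. The ring closes if and only if

$$\lambda(\mathbf u_1+\mathbf u_2+\mathbf u_3+\mathbf u_4)+\mathbf v_1-\mathbf v_2+\mathbf v_3-\mathbf v_4=0. \tag{2}$$

A conformation is a solution of (1) and (2), up to rotation.

By *standard geometry* we mean regular hexagons of side 1.39 Å, valence angles of 120°, and lengths 1.48, 1.28 and 1.40 Å for C–C, C=N and N–C. Then $\alpha=120^\circ$, $\beta=60^\circ$, $L=6.30$ Å, $h=0.64\sqrt3$ Å and $\lambda=5.68$. Measured along the axis, an imine carbon lies $\ell=3.43$ Å from the center of its phenylene.

The aromatic ring between arms $j$ and $j+1$ has the unit normal $\mathbf n\propto\mathbf u_j\times\mathbf u_{j+1}$. The torsion angles $\theta_i$ at the pyridine and $\psi_i$ at the phenylene are defined by

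$$\mathbf v_i=\cos\theta_i\,\mathbf n_{\rm py}\times\mathbf u_i+\sin\theta_i\,\mathbf n_{\rm py}=\cos\psi_i\,\mathbf n_{\rm ph}\times\mathbf u_i+\sin\psi_i\,\mathbf n_{\rm ph}. \tag{3}$$

For $\theta_i=0$ the imine nitrogen points into the cavity, and for $\theta_i=\pi$ the imine hydrogen does. We call an arm *syn* if $\cos\theta_i>0$ and *anti* otherwise.

A conformation is *admissible* if the two imine carbons at each phenylene are at least 3.2 Å apart. This is the normal C···C contact limit of Ref. 11. The model energy is

$$E=\sum_{i=1}^4V(\theta_i),\qquad V(\theta)=J\cos\theta+K\sin^2\theta,\qquad K\ge J>0. \tag{4}$$

The first term is the interaction of a pyridine and an imine dipole centered on the rotation axis. The second describes the loss of conjugation. The assumption $K\ge J$ says that a perpendicular imine is not lower in energy than a planar syn one.

The Coulomb energy is evaluated independently of this model, with the B3LYP/6-31G** coordinates in Tables II–IV of Ref. 4 taken as exact. We keep 22 atoms of six types:

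- the pyridine nitrogens (N) and their carbon neighbors (A);
- the imine carbons (C), hydrogens (H) and nitrogens (M);
- the phenylene carbons bonded to nitrogen (B).

The other atoms form 14 aromatic CH groups, each with a net Mulliken charge of at most $0.04e$ in magnitude. They are omitted. The charges, in units of $e$, are expressed through the polarities $p_1,\dots,p_4$ of the pyridine C–N, imine C–H, C=N and N–aryl bonds:

$$q_N=-2p_1,\quad q_A=p_1,\quad q_H=p_2,\quad q_C=p_3-p_2,\quad q_M=-p_3-p_4,\quad q_B=p_4. \tag{5}$$

All numbers below follow by direct arithmetic from the model or from the published coordinates. No new electronic structure calculation was performed.

## III. Results

We begin with the geometry. Define

$$\mathbf s=\tfrac12(\mathbf u_1+\mathbf u_3),\quad \mathbf s'=\tfrac12(\mathbf u_2+\mathbf u_4),\quad \mathbf t=\tfrac12(\mathbf u_1-\mathbf u_3),\quad \mathbf t'=\tfrac12(\mathbf u_2-\mathbf u_4),$$

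together with $\kappa=(\cos\alpha+\cos\beta)/2$ and $\nu=(\cos\beta-\cos\alpha)/2$. By (1), both $\mathbf s$ and $\mathbf s'$ are perpendicular to both $\mathbf t$ and $\mathbf t'$. Moreover, $\mathbf s\cdot\mathbf s'=-\kappa$ and $\mathbf t\cdot\mathbf t'=-\nu$.

Equation (2) gives $|\mathbf s+\mathbf s'|\le2/\lambda$, so $|\mathbf s|^2+|\mathbf s'|^2\le4/\lambda^2+2\kappa$. If $\mathbf t$ and $\mathbf t'$ were linearly dependent, we would have

$$\nu^2=(1-|\mathbf s|^2)(1-|\mathbf s'|^2)\ge1-4/\lambda^2-2\kappa.$$

This is false for the standard geometry and for all angles quoted below. Hence $\mathbf t$ and $\mathbf t'$ span a plane, and $\mathbf s$ and $\mathbf s'$ lie along its unit normal. Their components $a$ and $b$ along this normal satisfy

$$ab=-\tfrac12(\cos\alpha+\cos\beta). \tag{6}$$

Here $a$ is the sine of the inclination of arms 1 and 3 to the plane, and $b$ that of arms 2 and 4.

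Thus *a planar conformation requires $\alpha+\beta=180^\circ$. If $\alpha+\beta<180^\circ$, every conformation is saddle-like*, with arms that alternately rise and fall. Structure 3 has $\alpha=117.4^\circ$ and $\beta=54.3^\circ$, so $\sqrt\kappa=0.25$. Its single bonds have inclinations with sines 0.23 and 0.25, as (6) requires. The flat structures 1 and 2 have $\alpha+\beta=178.9^\circ$ and $178.7^\circ$.

We now solve the closure problem completely for $\alpha+\beta=180^\circ$ and $\lambda\sin\beta>2$. This includes the standard geometry. By (6), either $\mathbf u_4=-\mathbf u_2$ or $\mathbf u_3=-\mathbf u_1$. The two cases are exchanged by the relabeling $1\leftrightarrow2$, $3\leftrightarrow4$, so we treat the first.

Put $\mathbf e=\mathbf u_2$. The components of $\mathbf u_1$ and $\mathbf u_3$ perpendicular to $\mathbf e$ both have length $\sin\beta$. They cannot be equal, since then $|\sum\mathbf u_i|=2\sin\beta>4/\lambda$. Choose the unit vector $\mathbf x$ along their difference, and put $\mathbf z=\mathbf x\times\mathbf e$. Then, with a fold angle $|\gamma|<\pi/2$,

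$$\begin{aligned}
\mathbf u_1&=-\cos\beta\,\mathbf e+\sin\beta\,(\cos\gamma\,\mathbf x+\sin\gamma\,\mathbf z),\\
\mathbf v_1&=\cos\theta_1\,[\sin\beta\,\mathbf e+\cos\beta\,(\cos\gamma\,\mathbf x+\sin\gamma\,\mathbf z)]+\sin\theta_1\,(\cos\gamma\,\mathbf z-\sin\gamma\,\mathbf x),\\
\mathbf v_2&=-\cos\varphi_2\,\mathbf x+\sin\varphi_2\,\mathbf z .
\end{aligned}$$

The vectors $\mathbf u_3,\mathbf v_3,\mathbf v_4$ are the images of these expressions under a half turn about $\mathbf z$, with $\theta_3,\varphi_4$ in place of $\theta_1,\varphi_2$. From (3),

$$\psi_1=\theta_1,\quad\psi_3=\theta_3,\qquad\theta_j=\varphi_j-\gamma,\quad\psi_j=\varphi_j+\gamma\quad(j=2,4). \tag{7}$$

The $\mathbf e$, $\mathbf x$ and $\mathbf z$ components of (2) become

$$\cos\theta_1=\cos\theta_3, \tag{8}$$

$$\cos\varphi_2-\cos\varphi_4=(\sin\theta_1-\sin\theta_3)\sin\gamma, \tag{9}$$

$$\sin\varphi_2+\sin\varphi_4=2\Lambda\sin\gamma+(\sin\theta_1+\sin\theta_3)\cos\gamma, \tag{10}$$

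where $\Lambda=\lambda\sin\beta+\cos\beta\cos\theta_1>1$.

By (8), $\theta_3=\pm\theta_1$. If $\theta_3=\theta_1$, then (9) gives $\varphi_4=\pm\varphi_2$, and (10) fixes $\gamma$. If $\theta_3=-\theta_1$, write $\varphi_2=\sigma+\tau$ and $\varphi_4=\sigma-\tau$. Equations (9) and (10) then read

$$-\sin\sigma\sin\tau=\sin\theta_1\sin\gamma,\qquad\sin\sigma\cos\tau=\Lambda\sin\gamma .$$

Either $\gamma=0$ and $\sin\sigma=0$, or $\tan\tau=-\sin\theta_1/\Lambda$. In the second case we may take $|\tau|<\pi/2$, because adding $\pi$ to both $\sigma$ and $\tau$ changes nothing. The solutions are therefore

$$\begin{aligned}
T_0:&\quad\theta_3=-\theta_1,\quad\varphi_4=-\varphi_2,\quad\gamma=0;\\
T_1:&\quad\theta_3=\theta_1,\quad\varphi_4=\varphi_2,\quad\tan\gamma=\frac{\sin\theta_2-\sin\theta_1}{\Lambda-\cos\theta_2};\\
T_2:&\quad\theta_3=\theta_1,\quad\varphi_4=-\varphi_2,\quad\tan\gamma=-\frac{\sin\theta_1}{\Lambda};\\
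T_3:&\quad\theta_3=-\theta_1,\quad\varphi_{2,4}=\sigma\pm\tau,\quad\tan\tau=-\frac{\sin\theta_1}{\Lambda},\quad\sin\gamma=\frac{\sin\sigma\cos\tau}{\Lambda}.
\end{aligned} \tag{11}$$

Each family is a torus, with free coordinates $(\theta_1,\theta_2)$ for $T_0,T_1,T_2$ and $(\theta_1,\sigma)$ for $T_3$. The relabeling preserves $T_0$ and produces three further tori. Hence *the conformation space is the union of exactly seven tori.*

The torus $T_0$ has $C_i$ symmetry, and $T_1$ and its partner have $C_2$ symmetry. The other four consist of generally unsymmetrical conformations.

Structure 1 is close to $T_1$ with $\theta_1=\pi$. Its syn C=N bonds rise by 0.48 Å, so $\sin\varphi_2\approx0.43$. Equation (10) then predicts $a\approx0.085$ and $b=0$. The published bond directions give 0.045 and 0.095 for $a$, and $-0.002$ and $-0.020$ for $b$.

Suppose next that every $\theta_i$ is $0$ or $\pi$. Then (10) reduces to $(2\Lambda-\cos\theta_2-\cos\theta_4)\sin\gamma=0$, so $\gamma=0$. By (8) and (9), opposite arms are in the same state. Thus *only four of the sixteen planar syn/anti patterns close*: the circular form $(0,0,0,0)$, two equivalent ellipses $(0,\pi,0,\pi)$ and $(\pi,0,\pi,0)$, and the form $(\pi,\pi,\pi,\pi)$. All four lie on all seven tori.

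We now turn to the energies. For the same $(\theta_1,\theta_2)$, the pyridine torsions are $(\theta_1,\theta_2,-\theta_1,-\theta_2)$ on $T_0$ and $(\theta_1,\theta_2,\theta_1,\theta_2)$ on $T_1$. Therefore *the $C_i$ and $C_2$ families are exactly degenerate, point by point, for every energy that depends only on the $\cos\theta_i$.*

An even potential $U(\psi)$ for the N–aryl torsions splits them by

$$E_{C_2}-E_{C_i}=2\,[U(\theta_2+2\gamma)-U(\theta_2)].$$

The fold angle is small because the arms are long compared with their offset. For example, $\theta_1=\pi$ and $\theta_2=20^\circ$ give $\gamma=5.6^\circ$. This provides a structural reason for the near degeneracy found in Ref. 4.

The main energetic result is the following.

*In standard geometry, for all $K\ge J>0$, every admissible conformation has $E\ge0$. Equality holds only for the two planar ellipses, while the planar circular form has $E=4J$. Every admissible conformation whose arms do not alternate between syn and anti has $E\ge\min(2J,\,K-J)$.*

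The proof has three steps. The first relates the pyridine torsions, which determine the energy, to the phenylene torsions, which determine the contacts. In standard geometry $\Lambda>4.42$. By (7),

$$\cos\theta_j-\cos\psi_j=2\sin\varphi_j\sin\gamma\qquad(j=2,4).$$

The right side vanishes on $T_0$. On $T_1$, by (10), it equals

$$2\sin\varphi_j(\sin\varphi_j-\sin\theta_1\cos\gamma)/\Lambda\ \ge\ -1/(2\Lambda).$$

On $T_3$ it equals

$$[\cos\tau-\cos(2\sigma\pm\tau)]\cos\tau/\Lambda\ \ge\ -1/(4\Lambda).$$

On $T_2$ we use instead the identities $\theta_4=-\psi_2$ and $\theta_2=-\psi_4$.

In every case the four pyridine torsions thus split into two pairs $(\theta,\theta')$, one for each phenylene. Here $\theta$ belongs to arm 1 or 3, and $\theta'$ to arm 2 or 4. The torsions $\psi,\psi'$ at that phenylene satisfy

$$\cos\theta=\cos\psi,\qquad\cos\theta'\ge\cos\psi'-0.114. \tag{12}$$

The second step uses the contact condition. Relative to the center of the phenylene between arms 1 and 2, the imine carbons lie at $-\ell\mathbf u_1-h\mathbf v_1$ and $\ell\mathbf u_2-h\mathbf v_2$. With (3) and $\beta=60^\circ$, their distance $d$ obeys

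$$d^2=\ell^2+2h^2+\sqrt3\,\ell h(\cos\psi+\cos\psi')+h^2(\cos\psi\cos\psi'-2\sin\psi\sin\psi').$$

The same formula holds at the other phenylene. For the planar forms it gives 5.35 Å (circle), 3.60 Å (ellipse) and 1.51 Å (all anti).

Put $\eta=-\cos\psi$ and $\eta'=-\cos\psi'$. Since $-2\sin\psi\sin\psi'\le2-\eta^2-\eta'^2$, we obtain, in Å$^2$,

$$d^2\le16.6801-F(\eta,\eta'),\qquad F=6.5856\,(\eta+\eta')+1.2288\,(\eta^2-\eta\eta'+\eta'^2).$$

Admissibility therefore implies $F(\eta,\eta')\le6.4401$.

Suppose both members of a pair are anti, so that $\xi=-\cos\theta$ and $\xi'=-\cos\theta'$ lie in $[0,1]$. By (12), $\xi=\eta$ and $\xi'\le\eta'+0.114$. For $\eta\in[0,1]$ and $|\eta'|\le1$ we have $0<\partial F/\partial\eta'<9.05$. Hence

$$F(\xi,\xi')\le6.4401+9.05\times0.114<7.48. \tag{13}$$

Let $P=\xi+\xi'$ and $Q=\xi^2+\xi'^2$, so that $Q\le P\le2$. If $P+Q\ge2$, then $P\ge1$ and

$$F(\xi,\xi')=6.5856P+0.6144\,(3Q-P^2)\ge6.5856P+0.6144\,(6-3P-P^2).$$

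The right side increases on $[1,2]$ and equals 7.8144 at $P=1$. This contradicts (13). Thus $P+Q<2$, and consequently $Q<1$.

The third step adds up the energies. A syn arm has $V\ge J+J\cos\theta\,(1-\cos\theta)\ge J$, with equality only at $\theta=0$. An anti arm has $V\ge-J$, with equality only at $\theta=\pi$. There are three kinds of pair:

- Two syn members contribute at least $2J$.
- One syn and one anti member contribute at least $0$, with equality only for the angles $\{0,\pi\}$.
- Two anti members contribute $J(2-P-Q)+(K-J)(2-Q)>K-J$.

Hence $E\ge0$. If both pairs are of the mixed kind, then the arms alternate by (8). Otherwise $E\ge\min(2J,K-J)$. Finally, $E=0$ forces both pairs to be $\{0,\pi\}$, which is a planar ellipse. This completes the proof.

The conclusion tolerates additional interactions. Let $W$ be any further energy whose value at a planar ellipse exceeds its infimum by less than $\min(2J,K-J)$. Then every global minimum of $E+W$ still alternates. A dipolar coupling $G\cos\theta_i\cos\theta_{i+1}$ of neighboring arms with $G\ge0$ may be added at any strength, since the ellipses minimize it.

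The explanation of the ellipse therefore has three parts. The dipolar term favors turning every arm. Ring closure couples opposite arms. The carbon contacts make it unprofitable to turn both pairs.

It remains to examine the electrostatic driving force at the actual geometries. Let $S_{XY}$ be the sum of $1/r$ over all unordered pairs of atoms of types $X$ and $Y$. For example, in structure 3,

$$S_{MM}=2\,(1/2.694+1/4.872+1/5.567)\ \text{Å}^{-1}.$$

Table I lists these sums, which cover all 231 pairs in each structure. The Coulomb energy of structure 3 relative to structure $k=1,2$ is

$$\Delta_k=(14.40\ \text{eV Å})\sum_{X\le Y}q_Xq_YD_{XY},\qquad D_{XY}=S^{(3)}_{XY}-S^{(k)}_{XY}. \tag{14}$$

Inserting (5) gives a quadratic form in the polarities, whose coefficients are listed in Table II. The coefficient of $p_1p_3$, for instance, is $2D_{NM}-2D_{NC}+D_{AC}-D_{AM}$.

Nine of the ten coefficients are positive. The only negative one, that of $p_1^2$, is less than $1/14$ of the $p_1p_3$ coefficient in magnitude. Hence *both elliptical structures are favored for all $p_i\ge0$ with $p_3>0$ and $p_1\le14p_3$.* The sign does not depend on the details of the population analysis.

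As reference values we take $(p_1,p_2,p_3,p_4)=(0.25,0.10,0.21,0.23)$. They reproduce the type-averaged Mulliken charges of all three structures to within $0.05e$, and they give

$$\Delta_1=1.01\ \text{eV},\qquad\Delta_2=0.97\ \text{eV}.$$

Now let each polarity vary independently by up to 0.05. This changes the nitrogen charges by up to $0.1e$, the uncertainty quoted in Ref. 4. Both $\Delta_k$ increase with every $p_i$ on this range, so its corners give $0.5\ \text{eV}<\Delta_k<1.7$ eV. The electrostatic term is thus large enough to account for the ab-initio difference.

The mechanism differs from the one proposed in Ref. 4. The terms containing $p_2$, which are all the terms due to the imine C–H polarity, contribute only 0.35 eV to $\Delta_1$ and 0.32 eV to $\Delta_2$. With uncharged hydrogens, both differences remain 0.66 eV. The hydrogen share would reach one half only if all four imine hydrogens carried at least $0.18e$, the largest hydrogen charge in the published tables.

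The largest single term, 0.31 eV, is the interaction of the pyridine dipoles with the C=N dipoles. All pyridine–imine terms together give about 0.6 eV, which suggests $J\approx0.15$ eV in (4). This last identification is only an estimate, and the proof above does not use it.

## IV. Summary

In rigid standard geometry, the conformations of C₂₆H₁₈N₆ form seven tori that share four planar points. For the whole family of potentials (4), the ellipse is the global minimum among admissible conformations, and the $C_2$ and $C_i$ families are exactly degenerate. The saddle shape of the circular structure is tied to its valence angles by Eq. (6). At the published geometries, the Coulomb energy of the polar atoms favors the ellipses over a wide range of charges. At Mulliken-like charges, about two thirds of this preference comes from the C–N bond dipoles.

These are exact statements about the stated models. They do not refine the ab-initio value of 0.6 eV or decide the order of structures 1 and 2. The inequality $K\ge J$ is assumed, and the Coulomb sum omits polarization and the aromatic CH groups. Real valence angles also yield by several degrees, so a strained conformer with a single anti arm is not excluded. That conformer and the four unsymmetrical tori are natural starting points for further ab-initio work.

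## References

1. T. W. Bell and F. Guzzo, J. Am. Chem. Soc. **106**, 6111 (1984).
2. T. W. Bell, F. Guzzo and M. G. B. Drew, J. Am. Chem. Soc. **113**, 3115 (1991).
3. T. W. Bell and F. Guzzo, J. Chem. Soc., Chem. Commun. 769 (1986).
4. K. Doll and G. Zwicknagl, arXiv:cond-mat/0108419 (2001).
5. N. Gō and H. A. Scheraga, Macromolecules **3**, 178 (1970).
6. J. D. Dunitz and J. Waser, J. Am. Chem. Soc. **94**, 5645 (1972); J. O'Hara, arXiv:1105.5046.
7. S. Martin, A. Thompson, E. A. Coutsias and J.-P. Watson, J. Chem. Phys. **132**, 234115 (2010); U. Bauer and F. Lenzen, arXiv:2502.20149.
8. J. Harada and K. Ogawa, Chem. Soc. Rev. **38**, 2244 (2009).
9. For a modern account, see *Real and complexified configuration spaces for spherical 4-bar linkages*, arXiv:2308.03765.
10. S. T. Howard, J. Am. Chem. Soc. **118**, 10269 (1996).
11. C. Ramakrishnan and G. N. Ramachandran, Biophys. J. **5**, 909 (1965).

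## Tables

**Table I.** Reciprocal distance sums $S_{XY}$ in Å⁻¹. In the numbering of Ref. 4, structures 1 and 2 have N = {1,4}, A = {7,8,15,16}, C = {17,18,31,32}, H = {41,42,49,50}, M = {2,3,5,6} and B = {19,20,29,30}. Structure 3 has N = {11,12}, A = {1–4}, C = {13–16}, H = {39–42}, M = {17–20} and B = {21–24}.

| $XY$ | structure 1 | structure 2 | structure 3 |
|---|---|---|---|
| NN | 0.2430 | 0.2439 | 0.1986 |
| NA | 3.8040 | 3.8075 | 3.6846 |
| NC | 2.5729 | 2.5630 | 2.3826 |
| NH | 2.4434 | 2.4001 | 1.8158 |
| NM | 2.1428 | 2.1394 | 2.3004 |
| NB | 1.6967 | 1.6925 | 1.7623 |
| AA | 1.5796 | 1.5849 | 1.4936 |
| AC | 5.3613 | 5.3642 | 5.1093 |
| AH | 4.5107 | 4.4909 | 3.8803 |
| AM | 4.1295 | 4.1350 | 4.1583 |
| AB | 3.2681 | 3.2721 | 3.2818 |
| CC | 1.2826 | 1.2805 | 1.1214 |
| CH | 6.2665 | 6.2447 | 5.5793 |
| CM | 5.6863 | 5.6867 | 5.6278 |
| CB | 4.0822 | 4.0858 | 4.0626 |
| HH | 1.2746 | 1.2537 | 0.8774 |
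| HM | 4.6276 | 4.5911 | 4.0292 |
| HB | 3.8650 | 3.8609 | 3.6001 |
| MM | 1.2935 | 1.2984 | 1.5121 |
| MB | 5.5365 | 5.5464 | 5.8130 |
| BB | 1.8687 | 1.8663 | 1.9526 |

**Table II.** Coefficients of $\Delta_k/(14.40\ \text{eV Å})$, in Å⁻¹.

| term | $k=1$ | $k=2$ |
|---|---|---|
| $p_1^2$ | −0.025 | −0.027 |
| $p_2^2$ | 0.129 | 0.130 |
| $p_3^2$ | 0.116 | 0.114 |
| $p_4^2$ | 0.026 | 0.033 |
| $p_1p_2$ | 0.496 | 0.452 |
| $p_1p_3$ | 0.415 | 0.405 |
| $p_1p_4$ | 0.169 | 0.169 |
| $p_2p_3$ | 0.175 | 0.156 |
| $p_2p_4$ | 0.295 | 0.265 |
| $p_3p_4$ | 0.200 | 0.197 |
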